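# Maximal real structures on hyper-Kähler and Calabi–Yau manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no hyper-Kähler manifold of dimension at least 4 of any known deformation type has a non-trivial maximal holomorphic or anti-holomorphic involution. In contrast, we construct a maximal real Calabi–Yau hypersurface in a smooth projective toric variety in every dimension.

## 1. Introduction

Write $b(\cdot)$ for the total Betti number with coefficients in $\mathbb F_2$. An involution $\sigma$ of a compact manifold $X$ satisfies the Smith–Thom inequality $b(X^\sigma)\le b(X)$. It is *maximal* if equality holds. A maximal involution acts trivially on $H^*(X,\mathbb F_2)$ [BFGK, Prop. 2.1]. Involutions are always assumed to be different from the identity.

Compact Kähler manifolds with $c_1=0$ are built from tori, hyper-Kähler manifolds and strict Calabi–Yau manifolds. Maximal real tori exist in all dimensions. The following was known for the other two classes.

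* **Hyper-Kähler manifolds.** Maximal real K3 surfaces exist (Kharlamov), but their Hilbert squares are not maximal [KR]. Billi, Fu, Grossi and Kharlamov [BFGK] excluded maximal holomorphic and anti-holomorphic involutions in type $K3^{[n]}$, $n\ge2$, and maximal symplectic involutions in type OG6. Type OG10 has no symplectic involutions [GGOV]. The remaining cases of the known types $\mathrm{Kum}_n$, OG6 and OG10 are posed in [BFGK, Question 8.4].
* **Calabi–Yau manifolds.** Maximal Calabi–Yau hypersurfaces are expected in every dimension, but complete proofs were available only up to dimension 3; see [De] and [BFGK, Remark 8.6]. Itenberg and Viro [IV] proved asymptotic sharpness of the Smith–Thom inequality for projective hypersurfaces, and announced exact sharpness. Matessi and Renaudineau [MR] study connectedness and the first Betti number of patchworked Calabi–Yau hypersurfaces. Their examples include the polytope used below.

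**Theorem A.** *Let $X$ be a compact hyper-Kähler manifold of dimension at least 4, of type $K3^{[n]}$, $\mathrm{Kum}_n$, OG6 or OG10. Then no holomorphic or anti-holomorphic involution of $X$ is maximal.*

The new cases follow from a stronger statement. The following involutions act non-trivially on $H^*(X,\mathbb F_2)$:

1. all holomorphic and anti-holomorphic involutions in type $\mathrm{Kum}_n$, $n\ge2$;
2. all anti-holomorphic and all anti-symplectic involutions in types OG6 and OG10.

For $N\ge2$, let $V_N$ be obtained from $(\mathbb P^1)^N$ by blowing up all torus-invariant subvarieties, in order of increasing dimension. This is the smooth projective toric variety of the Weyl chambers of type $B_N$.

**Theorem B.** *Let $c>3N$ be real, and let $Z\subset V_N$ be the closure of the hypersurface*
$$\sum_{i=1}^N\left(x_i+x_i^{-1}\right)=c .$$
*Then $Z$ is a smooth connected maximal real variety of dimension $N-1$. Its canonical bundle is trivial, $H^i(Z,\mathcal O_Z)=0$ for $0<i<N-1$, and $Z(\mathbb C)$ is simply connected for $N\ge3$.*

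Thus maximal real strict Calabi–Yau manifolds exist in every dimension. We do not treat hyper-Kähler manifolds of unknown deformation type, or hypersurfaces of degree $N+1$ in $\mathbb P^N$.

The proof in [BFGK] uses an explicit integral basis of the cohomology. Our proof of Theorem A (§§2–4) needs no basis. It studies the normal subgroup of the monodromy group that acts trivially modulo 2. The proof of Theorem B (§§5–6) is independent of it. The choice of $Z$ was guided by the relation between real Betti numbers and squaring on the mirror [AP, MR], which the proof does not use.

## 2. A 2-adic obstruction

Let $X$ be hyper-Kähler of dimension $2n$. Put $\Lambda=H^*(X,\mathbb Z)/\text{torsion}$, and let $L=H^2(X,\mathbb Z)$ with its Beauville–Bogomolov–Fujiki form. The monodromy group $\mathrm{Mon}\subset GL(\Lambda)$ contains the image of $\mathrm{Aut}(X)$. Define
$$\Gamma=\ker\big(\mathrm{Mon}\to GL(\Lambda/2\Lambda)\big),\qquad \bar\Gamma=\text{the image of }\Gamma\text{ in }O(L).$$

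An anti-holomorphic involution becomes holomorphic and anti-symplectic after a hyper-Kähler rotation [BFGK, Prop. 4.1]. An automorphism that acts trivially on $H^*(X,\mathbb F_2)$ acts trivially on its subquotient $\Lambda/2\Lambda$. So it suffices to show that the holomorphic involutions in Theorem A(1) and (2) do not lie in $\Gamma$.

If an involution $\sigma$ lies in $\Gamma$, then $(1\pm\sigma)/2$ are integral. Hence $L$ is the orthogonal sum of its eigenlattices:
$$L=L^+\oplus L^- .\tag{1}$$

### Transvections

A *hyperbolic pair* is a pair of isotropic vectors $e,f\in L$ with $(e,f)=1$. It spans a hyperbolic plane $U$. For $a\perp e$ put
$$\xi_a(x)=(e,x)a-(a,x)e,\qquad t(e,a)=\exp\xi_a .$$
For fixed $e$, the $\xi_a$ commute and are linear in $a$. The *divisibility* of a vector $v\neq 0$ is the positive generator of $(v,L)$.

For an even lattice, let $\mathcal E$ be the group generated by all these transvections. *Eichler's criterion* [GHS, Prop. 3.3] applies when the lattice contains $U^2$. It says that the $\mathcal E$-orbit of a primitive vector $v$ of divisibility $d$ is determined by $v^2$ and the class of $v/d$ in the discriminant group. The $t(e,a)$ permute the partners $f$ of $e$ transitively, so $\mathcal E$ is then transitive on hyperbolic pairs.

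In types $\mathrm{Kum}_n$, OG6 and OG10, the lattice $L$ is even and contains $U^3$. Moreover $\mathcal E$ lies in the image of $\mathrm{Mon}$ in $O(L)$, by [Ma], [MoR] and [On] respectively.

**Lemma 2.1.** *Let $X$ be of one of these three types, and let $\sigma\in\Gamma$ be an involution. Suppose that one eigenlattice contains a hyperbolic pair $e,f$, and the other contains a primitive vector $a$ of divisibility $d$. Then there are a hyperbolic pair $\lambda,\mu$ orthogonal to $e,f,a$, and elements of $\mathcal E$ that fix $e$ and send $a$ to $a+d\lambda$ and to $a+d\mu$. Moreover*
$$t(e,2d\lambda),\ t(e,2d\mu)\in\bar\Gamma .$$

*Proof.* By transitivity, $\langle e,f\rangle^\perp\cong U^2\oplus L_0$. By Eichler's criterion in $U^2$, the $U^2$-component of $a$ can be moved into one copy of $U$. This gives $\lambda,\mu$.

Choose $a'\perp e,f,\lambda,\mu$ with $(a',a)=-d$. Then $t(\lambda,a')$ fixes $e$ and sends $a$ to $a+d\lambda$.

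Since $\sigma t(e,a)\sigma^{-1}=t(e,-a)$, normality of $\Gamma$ gives $t(e,2a)\in\bar\Gamma$. Conjugating by $t(\lambda,a')$ gives $t(e,2a+2d\lambda)\in\bar\Gamma$, and so $t(e,2d\lambda)\in\bar\Gamma$. The same argument applies to $\mu$. ∎

### The action on the whole cohomology

Now let $X$ be arbitrary. We use the following facts about the Looijenga–Lunts–Verbitsky (LLV) Lie algebra, which is generated by the Lefschetz operators and their duals ([LL]; see [GKLR, §2]).

* The derived algebra of its degree-zero part is identified with $\mathfrak{so}(L_{\mathbb Q})$ by restriction to $H^2$.
* The resulting representation $\rho$ of $\mathfrak{so}(L_{\mathbb Q})$ on $\Lambda_{\mathbb Q}$ acts by derivations.
* The operator acting by $(p-q)/2$ on $H^{p,q}$ lies in $\rho(\mathfrak{so}(L_{\mathbb C}))$.

The group $\mathrm{Mon}$ normalizes the LLV algebra, so $g\rho(\xi)g^{-1}=\rho(g\xi g^{-1})$ for $g\in\mathrm{Mon}$. Put $\nu_a=\rho(\xi_a)$. This operator is nilpotent.

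**Lemma 2.2.** *If $g\in\mathrm{Mon}$ lifts $t(e,a)$, then $g=\varepsilon\exp\nu_a$, where $\varepsilon$ has finite order and commutes with the LLV algebra.*

*Proof.* The graded algebra automorphism $\varepsilon=g\exp(-\nu_a)$ fixes $H^2$. It therefore commutes with the Lefschetz operators, and hence with their duals. So it preserves the Hodge and Lefschetz decompositions and the definite Hodge–Riemann forms. Thus it is semisimple, with eigenvalues of modulus one.

Since $\varepsilon$ commutes with $\nu_a$, these are the eigenvalues of the integral matrix $g$. By Kronecker's theorem they are roots of unity. ∎

Define $\kappa$ by the Fujiki relation $\int\alpha^{2n}=\kappa\,(2n-1)!!\,(\alpha,\alpha)^n$. For a hyperbolic pair it gives $\int e^nf^n=\kappa\, n!$. Let $v_2$ be the 2-adic valuation.

**Proposition 2.3.** *Let $e,f$ and $\lambda,\mu$ be orthogonal hyperbolic pairs, and assume $e^n\notin2\Lambda$.*

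*(a) If $t(e,2\lambda),t(e,2\mu)\in\bar\Gamma$, then $v_2(n!/\kappa)\ge0$.*

*(b) If $\exp\nu_\lambda$ and $\exp\nu_\mu$ lie in $\mathrm{Mon}$ and their squares lie in $\Gamma$, then $v_2(n!/\kappa)\ge2\lfloor n/2\rfloor$.*

*Proof.* Put $P=\nu_\lambda^n\nu_\mu^n$. We claim that
$$P(s)=(-1)^n\,\frac{n!}{\kappa}\Big(\int e^ns\Big)\,e^n\qquad\text{for all }s\in\Lambda_{\mathbb Q}.\tag{2}$$

Define $h\in\mathfrak{so}(L_{\mathbb Q})$ by $he=e$, $hf=-f$ and $h=0$ on $\langle e,f\rangle^\perp$. Over $\mathbb C$, the operator $\rho(h)$ is conjugate to the operator $(p-q)/2$. So its eigenvalues, which we call weights, lie in $[-n,n]$. The space of weight $-n$ has dimension $h^{0,2n}=1$, and is spanned by $f^n$.

Each $\nu_a$ raises weights by one. Hence both sides of (2) vanish on all weight spaces other than $\mathbb Qf^n$. Finally,
$$\nu_\mu^nf^n=n!\,\mu^n,\qquad \nu_\lambda^n\mu^n=(-1)^nn!\,e^n .$$
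This proves (2).

By Poincaré duality, $\int e^ns$ is odd for some $s\in\Lambda$. Put $R=\mathrm{End}(\Lambda\otimes\mathbb Z_2)$. By (2), if $P\in2^kR$ then $v_2(n!/\kappa)\ge k$.

(a) Let $g\in\Gamma$ lift $t(e,2\lambda)$. Then $g^2\in1+4R$, so the 2-adic logarithm $\log g^2$ lies in $4R$. By Lemma 2.2, $g^{2r}=\exp(4r\nu_\lambda)$ for some $r\geq 1$. Hence $\log g^2=4\nu_\lambda$ and $\nu_\lambda\in R$. Likewise $\nu_\mu\in R$, so $P\in R$.

(b) Put $T=\exp\nu_\lambda$ and $T'=\exp\nu_\mu$. Any product of more than $2n$ operators $\nu_a$ is zero, so $P=(T-1)^n(T'-1)^n$. Now $(T-1)^2\equiv T^2-1\equiv0$ modulo $2R$, and likewise for $T'$. Thus $P\in2^{2\lfloor n/2\rfloor}R$. ∎

## 3. The O'Grady types

The invariants are as follows [Ra].

| Type | $n$ | $L$ | $\kappa$ | $v_2(n!/\kappa)$ |
|---|---|---|---|---|
| OG6 | 3 | $U^3\oplus\langle-2\rangle^2$ | 4 | $-1$ |
| OG10 | 5 | $U^3\oplus E_8(-1)^2\oplus A_2(-1)$ | 1 | $3$ |

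**Lemma 3.1.** *In both types, $e^n\notin2\Lambda$ for every primitive isotropic $e\in L$.*

*Proof.* Neither discriminant quadratic form has a non-zero isotropic element. By Eichler's criterion, the primitive isotropic vectors therefore form a single monodromy orbit. It suffices to find one example in each deformation type.

Let $S$ be an abelian or K3 surface with $\mathrm{NS}(S)=\mathbb Z\theta$, where $\theta$ is ample and $\theta^2=2$. Take the moduli space of semistable sheaves with Mukai vector $2(0,\theta,-2)$. The map $C\mapsto\mathcal O_C$ is a rational map from $|2\theta|$ to its stable locus. In the abelian case, pass to the Albanese fibre that contains the image.

The symplectic resolution is of type OG6 or OG10 respectively [PR]. Its support morphism to $|2\theta|=\mathbb P^n$ has the rational section $C\mapsto\mathcal O_C$. Let $e$ be the pull-back of the hyperplane class, and let $s$ be the class of the closure of this section. Then $e$ is isotropic and $\int e^ns=1$. So $e$ is primitive and $e^n\notin2\Lambda$. ∎

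Suppose now that $\sigma\in\Gamma$ is an anti-symplectic involution. It fixes a Kähler class and negates the symplectic form. So $L^+$ and $L^-$ have positive index 1 and 2 respectively.

**Type OG6.** The discriminant form of $L$ takes the values $-\frac12,-\frac12,-1$ on non-zero elements. By (1), the discriminant form of $L^+$ is an orthogonal summand of it. It is therefore that of $\langle-2\rangle^k$ for some $k\in\{0,1,2\}$.

The discriminant form determines the signature modulo 8 (Milgram's formula), so $L^+$ has signature $(1,1+k)$. Indefinite even 2-elementary lattices are determined by their signature and discriminant form [Ni, Thm. 3.6.2]. Hence
$$L^+\cong U\oplus\langle-2\rangle^k,\qquad L^-\cong U^2\oplus\langle-2\rangle^{2-k}.$$
So Lemma 2.1 applies with $d=1$. Proposition 2.3(a) then gives $-1\ge0$, a contradiction.

**Type OG10.** The discriminant group has order 3, so one eigenlattice is unimodular. It is even and has positive index 1 or 2. It is therefore indefinite and contains a hyperbolic pair $e,f$.

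The other eigenlattice is even with discriminant group $\mathbb Z/3$, so its rank is at least 2. By the Smith normal form, it contains a vector $a$ of divisibility 1. Choose $\lambda,\mu$ as in Lemma 2.1.

As an LLV module, $H^*(X,\mathbb C)=V_{(5)}\oplus V_{(2,2)}$ is the sum of two non-isomorphic irreducible modules [GKLR]. They are the subalgebra generated by $H^2$ and its orthogonal complement. So they are defined over $\mathbb Q$ and preserved by $\mathrm{Mon}$.

Let $T=\varepsilon\exp\nu_a\in\mathrm{Mon}$ lift $t(e,a)$, as in Lemma 2.2. By Schur's lemma, $\varepsilon$ acts by $\pm1$ on each summand. Thus $\varepsilon^2=1$ and $\varepsilon$ commutes with $\mathrm{Mon}$. It follows that $\sigma T\sigma^{-1}=T^{-1}$, so $T^2\in\Gamma$.

By Lemma 2.1, $T_1=\varepsilon\exp\nu_{a+\lambda}$ is conjugate to $T$ in $\mathrm{Mon}$. It also commutes with $T$. Hence $T_1T^{-1}=\exp\nu_\lambda$ lies in $\mathrm{Mon}$, and its square lies in $\Gamma$. The same holds for $\mu$. Proposition 2.3(b) gives $3\ge4$, a contradiction.

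## 4. The generalized Kummer type

Put $m=n+1\ge3$, so that $L\cong U^3\oplus\langle-2m\rangle$. By parallel transport we may study $\mathrm{Mon}$ and $\Gamma$ on $K_n(A)\subset A^{[m]}$, for any abelian surface $A$. We use the following facts.

* The group of automorphisms acting trivially on $L$ is deformation invariant [HT]. It equals $\mathrm{Aut}_0=A[m]\rtimes\{\pm1\}$ [BNS].
* The kernel of $\mathrm{Mon}\to O(L)$ is the image of $\mathrm{Aut}_0$, and $\mathrm{Mon}$ acts by $\pm1$ on $L^\vee/L$ [Ma, Mo2].
* Varying the complex structure of $A$ lifts each $\gamma\in SL_4(\mathbb Z)$ to $\tilde\gamma\in\mathrm{Mon}$. This lift acts in the natural way on $L=H^2(A,\mathbb Z)\oplus\langle-2m\rangle$ and, by conjugation, on $A[m]$.

**Lemma 4.1.** *No non-trivial element of $\mathrm{Aut}_0$ acts trivially on $\Lambda/2\Lambda$.*

*Proof.* The elements that act trivially form a normal subgroup, stable under $SL_4(\mathbb Z)$. Suppose it is non-trivial. The commutator of $x\mapsto\tau-x$ with translation by $\tau'$ is translation by $\pm2\tau'$. As $m\ge3$, the subgroup contains a non-zero translation. By $SL_4(\mathbb Z)$-stability it contains $A[p]$ for some prime $p\mid m$.

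Take $A=E_1\times E_2$, with an isogeny $\varphi:E_2\to E_1$ whose kernel is cyclic of order $m$. Let $C=0\times E_2$, and let $C'$ be the graph of $\varphi$ translated by $(0,y)$. These curves meet transversally in $m$ points. Choose $y$ so that the sum of these points is zero.

For an elliptic curve $B\subset A$, let $P_B\subset K_n(A)$ be the locus of subschemes contained in $B$. When non-empty, it is a $\mathbb P^n$. The intersection $P_C\cap P_{C'}$ is the Hilbert scheme of $m$ points of $C\cap C'$, which is one reduced point. So $P_C\cdot P_{C'}=1$.

The dual isogeny $\hat\varphi$ has cyclic kernel, so there is $u\in E_1[p]$ with $\hat\varphi(u)\ne0$. Write $u=\varphi(x)$. Then
$$(C+(u,0))\cap C'=(C\cap C')+(u,x).$$
These points have sum $(0,mx)=(0,\hat\varphi(u))\neq0$. Hence $P_{C+(u,0)}\cdot P_{C'}=0$. Translation by $(u,0)\in A[p]$ thus changes $[P_C]$ modulo 2, a contradiction. ∎

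**Lemma 4.2.** *Let $e,f$ and $\lambda,\mu$ be orthogonal hyperbolic pairs. If $t(e,k\lambda)\in\bar\Gamma$, then $m\mid k$.*

*Proof.* By Lemma 4.1, $\mathrm{Aut}_0$ embeds in $\mathrm{Mon}$ and meets $\Gamma$ trivially. The subgroup $A[m]$ is characteristic in $\mathrm{Aut}_0$, because it is generated by the elements of order greater than 2. So $A[m]$ and $\Gamma$ are normal subgroups of $\mathrm{Mon}$ with trivial intersection, and they commute.

Let $x_1,\dots,x_4$ be a basis of $H^1(A,\mathbb Z)$, and let $\gamma$ be the elementary matrix $x_2\mapsto x_2+x_1$. Then $\tilde\gamma$ acts on $L$ as $t(x_1\wedge x_3,\pm x_1\wedge x_4)$. By Eichler's criterion, applied in $L$ and then in $\langle e,f\rangle^\perp$, this is $\mathcal E$-conjugate to $t(e,\lambda)$.

The hypothesis therefore gives $\tilde\gamma^k\in\Gamma\cdot\mathrm{Aut}_0$. Hence $\gamma^k$ acts on $A[m]$ as $\pm1$, which forces $m\mid k$. ∎

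Suppose that a holomorphic involution $\sigma$ lies in $\Gamma$. Then $L^-\ne0$ by Lemma 4.1, and $L^+_{\mathbb R}$ contains a Kähler class.

By (1), the discriminant groups of $L^\pm$ are cyclic, of coprime orders with product $2m$. Since $\sigma$ acts by $\pm1$ on $L^\vee/L$, one of them has order at most 2. The lattice $L$ has signature $(3,4)$. By Milgram's formula, that eigenlattice has signature difference $0$ or $\pm1$. The other then has signature difference $0$, $-1$ or $-2$.

Let $M$ be the eigenlattice of rank at least 4, and let $M'$ be the other one. Then $M$ is indefinite with cyclic discriminant group, so it contains a hyperbolic pair [Ni, Cor. 1.13.5]. If $M'$ has rank one, its discriminant is even, so that of $M$ is odd. This leaves three cases.

1. *$M'$ has rank at least 2.* Its discriminant group is cyclic, so it contains a vector of divisibility 1. Lemmas 2.1 and 4.2 give $m\mid2$, which is false.

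2. *$M'=\mathbb Za$ with $a^2=\pm2$.* Then $m$ is odd and $a$ has divisibility 2. Lemmas 2.1 and 4.2 give $m\mid4$, which is false.

3. *$M'=\mathbb Za$ and $M$ is unimodular.* Then $M\cong U^3$ and $a^2=-2m$. So $M'=L^-$, the involution is symplectic, and $a$ is a $(1,1)$-class orthogonal to a Kähler class.

To exclude case 3 we use Yoshioka's description of wall divisors (see [KLM]), which is deformation invariant [Mo1]. Write $L=v^\perp$ in the Mukai lattice $U^4$, with $v^2=2m$. Let $a$ be an integral $(1,1)$-class of negative square. Suppose the saturation of $\langle v,a\rangle$ contains a vector $w$ with
$$0\le w^2<(w,v)\le v^2/2 .$$
Then $a$ is a wall divisor, and so is orthogonal to no Kähler class.

In case 3 this saturation is $M^\perp\cong U$. Write $v=rw+r'w'$, with $w,w'$ a hyperbolic pair, $r,r'>0$ and $rr'=m$. Then $w^2=0$ and $0<(w,v)=r'\le m$. This is a contradiction.

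Together with §3 and the cases known from [BFGK, GGOV], this proves Theorem A. ∎

## 5. The Calabi–Yau hypersurface and its quotient

From now on, singular cohomology has coefficients in $\mathbb F_2$. We index coordinates by a finite set $E$ with $|E|=N$.

### The quotient

Let $\mathrm{St}_E$ be the stellahedral toric variety. It compactifies $\mathbb C^E$, with coordinates $t_i$, and has two descriptions [EHL]. In both, centres are blown up in order of increasing dimension.

* It is the blow-up of $(\mathbb P^1)^E$ along the loci $\{t_i=\infty\text{ for all }i\in S\}$, $|S|\ge2$.
* It is the blow-up of $\mathbb P(\mathbb C^E\oplus\mathbb C)$ along the coordinate subspaces of the hyperplane at infinity.

Let $Y=Y_E\subset\mathrm{St}_E$ be the preimage of the projective hyperplane with affine equation $\sum t_i=c$.

For non-empty $S\subset E$, let $\mathrm{Perm}_S$ be the blow-up of $\mathbb P(\mathbb C^S)$ along all coordinate subspaces. Let $D_S\subset\mathrm{Perm}_S$ be the preimage of $\{\sum_{i\in S}t_i=0\}$. It is empty if $|S|=1$.

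Put $H_i=Y\cap\{t_i=0\}$ and $H_K=\bigcap_{i\in K}H_i$, with $H_\emptyset=Y$. Properties (Y1)–(Y3) below hold for every real $c$.

**(Y1)** The hyperplane is transverse to all coordinate subspaces at infinity. So $Y_E$ is an iterated blow-up of $\mathbb P^{N-1}$ with centres $D_S$. Each $D_S$ arises in the same way from a projective space. By the blow-up formula, each such variety $B$ has no odd cohomology over $\mathbb C$, and the cycle maps
$$H^{2k}(B(\mathbb C))\longleftarrow CH^k(B)/2\longrightarrow H^k(B(\mathbb R))$$
are isomorphisms. These maps commute with pull-back and push-forward [BH].

**(Y2)** Consider a point of $(\mathbb P^1)^E$ whose set of infinite coordinates is $S\ne\emptyset$. The fibre of $\mathrm{St}_E$ over it is $\mathrm{Perm}_S$, so the fibre of $Y$ is $D_S$.

**(Y3)** Translations of $\mathbb C^E$ fix the hyperplane at infinity pointwise, so they lift to $\mathrm{St}_E$. Those with coordinate sum zero preserve $Y$. Hence, for $K\subsetneq E$, the map $t_K=(t_i)_{i\in K}:Y\to(\mathbb P^1)^K$ is a trivial bundle over the affine space $\mathbb A^K$. Its fibre is $H_K\cong Y_{E\setminus K}$. If $c\ne0$, then $H_E=\emptyset$.

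**(Y4)** The open set of $\mathrm{St}_E$ where no $t_i$ vanishes is the blow-up of the affine space with coordinates $1/t_i$ along its coordinate subspaces. This is a line bundle over $\mathrm{Perm}_E$. If $c=0$, then $Y\setminus\bigcup H_i$ is its restriction to $D_E$.

### The hypersurface

Fix $c>3N$. Pull $\mathrm{St}_E$ back along the map $(\mathbb P^1)^E\to(\mathbb P^1)^E$ given by $t_i=x_i+x_i^{-1}$. Each factor of this map is étale over $\infty$, so the result is $V=V_N$. Let $Z\subset V$ be the preimage of $Y$.

At any point of $Y$, the set $K=\{i:|t_i|\le3\}$ is a proper subset of $E$. By (Y3), $t_K$ is a submersion there. The branch values are $t_i=\pm2$, so $Z$ is smooth.

The rays of $V$ are generated by the non-zero vectors $r\in\{0,\pm1\}^E$. Under $V\to\mathbb P(\mathbb C^E\oplus\mathbb C)$, the hyperplane at infinity pulls back with multiplicity $\max|r_i|=1$ along each toric divisor. So $Z$ is anticanonical, and $K_Z$ is trivial.

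The sequence $0\to K_V\to\mathcal O_V\to\mathcal O_Z\to0$ shows that $Z$ is connected and that $H^i(\mathcal O_Z)=0$ for $0<i<N-1$. In particular $Z$ is the closure described in Theorem B.

Let $N\ge3$, and let $T\subset V$ be the torus. The manifold $Z(\mathbb C)$ is diffeomorphic to the preimage $Z'$ of a general hyperplane. The map $T\to\mathbb P(\mathbb C^E\oplus\mathbb C)$ has finite fibres. So the Lefschetz theorem [GM, Part II, §1.2] gives $\pi_1(Z'\cap T)\cong\pi_1(T)=\mathbb Z^E$. This group surjects onto $\pi_1(Z')$.

If $r$ has at least two non-zero entries, its orbit has positive-dimensional image and so meets $Z'$ transversally. A small loop around the intersection represents $r$ and is contractible in $Z'$. For $N\ge3$ these vectors generate $\mathbb Z^E$. Hence $Z(\mathbb C)$ is simply connected.

## 6. Maximality of $Z$

### Step 1. Cutting $Z$ into $2^N$ pieces

Let $k$ be $\mathbb R$ or $\mathbb C$. Put
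$$Q(k)=\{z\in Z(k):|x_i|\le1\text{ for all }i\}.$$
By (Y3), this is a compact manifold with corners. Let $\partial_IQ$ be the union of its faces $\{|x_i|=1\}$ for $i\in I$. Define
$$m_I(k)=\dim H^*(Q(k),\partial_IQ(k)).$$
Poincaré–Lefschetz duality gives $m_I(k)=m_{E\setminus I}(k)$. We claim that
$$b(Z(\mathbb C))\le\sum_{I\subset E}m_I(\mathbb C),\qquad b(Z(\mathbb R))=\sum_{I\subset E}m_I(\mathbb R).\tag{3}$$

Let $s_i$ be the involution $x_i\mapsto x_i^{-1}$ of $Z$. Partition $Z(\mathbb C)$ according to $I=\{i:|x_i|>1\}$. The piece indexed by $I$ is carried onto $Q\setminus\partial_IQ$ by $\prod_{i\in I}s_i$. Filtering by $|I|$ and using cohomology with compact supports gives the inequality.

The equality is Davis's formula for reflection groups [Da], and we recall its proof. On $Z(\mathbb R)$, the involution $s_i$ fixes $\{|x_i|=1\}$ pointwise, and $Q(\mathbb R)$ is a strict fundamental domain. Triangulate $Q(\mathbb R)$ compatibly with its faces. The mod 2 chains of $Z(\mathbb R)$ then have the basis
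$$\prod_{i\in I}(1+s_i)\,\delta,\qquad I\subset E,\quad \delta\text{ a simplex of }Q(\mathbb R)\text{ not contained in }\partial_IQ .$$
For fixed $I$, these elements span a subcomplex isomorphic to $C_*(Q,\partial_IQ)$. This proves (3).

By (3), duality and the Smith–Thom inequality, it remains to prove
$$m_I(\mathbb C)\le m_I(\mathbb R)\quad\text{whenever }E=I\sqcup J\text{ and }|I|\le|J|.\tag{4}$$

Shrink the radius 1 in the definition of $Q$ slightly. This identifies $Q$ with the complement in $Y$ of the sets $t_i^{-1}(\Omega)$, where $\Omega$ is the interior of a thin ellipse around $[-2,2]$. By (Y3), these sets are compatible tubular neighbourhoods of the $H_i$. Write $H^I=\bigcup_{i\in I}H_i$. Excision gives, on $k$-points,
$$m_I(k)=\dim H^*\big(Y\setminus H^J,\ H^I\setminus H^J\big).\tag{5}$$

### Step 2. Two spectral sequences with the same $E_1$-page

For disjoint $I,J\subset E$, form on $k$-points the double complex whose $p$-th column is
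$$\bigoplus_{\substack{K\subset I,\ M\subset J\\ |K|-|M|=p}}C^*(H_K,\ H_K\setminus H_M).$$
The horizontal differential is the sum of the restrictions, which add an element to $K$, and the inclusions, which remove an element from $M$.

For fixed $K$, the sum over $M$ computes $H^*(H_K\setminus H^J)$, by excision. The sum over $K$ is then a Mayer–Vietoris complex. So the total complex computes the relative cohomology in (5).

By the Thom isomorphism, the $E_1$-page is the complex $W=W_E(I,J)$ with
$$W^p=\bigoplus_{|K|-|M|=p}H^*(H_{K\cup M}).$$
Its differential consists of restriction and Gysin maps. We grade $W$ by $p$ only. By (Y1), **$W$ is the same complex for $k=\mathbb R$ and for $k=\mathbb C$.**

In particular $m_I(\mathbb C)\le\dim H^*(W)$. So (4) follows if the real spectral sequence degenerates at $E_2$. We may compute $H^*(W)$ over $\mathbb C$.

**Lemma 6.1.** *If $I\cup J\ne E$, then $H^p(W_E(I,J))=0$ for $p\ne0$.*

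*Proof.* Choose $o\in E\setminus(I\cup J)$ and consider $\pi:Y\to P=(\mathbb P^1)^{E\setminus o}$. By (Y3), $\pi$ is equivariant for the translations of $\mathbb C^{E\setminus o}$. The orbits in $P$ are affine spaces $O_S$, indexed by the set $S$ of infinite coordinates.

By (Y2), the fibre over a point of $O_\emptyset$ is a point. For $S\ne\emptyset$, the fibre is the union of a closed set $D_{S\cup o}$ and its open complement $\mathbb C\times D_S$. So all fibres have only even cohomology.

Hence $\mathcal F=R\pi_*\mathbb F_2$ has stalks in even degrees. Since $Y$ is smooth and $\pi$ is proper, Verdier duality gives the same for its costalks. Thus $\mathcal F$ is a parity complex. Up to shift, each orbit closure is the support of at most one indecomposable parity complex [JMW, Thm. 2.12]. The closures $\overline{O}_S$ are smooth, so these complexes are their constant sheaves. Therefore $\mathcal F$ is a direct sum of shifted constant sheaves on the $\overline{O}_S$.

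Put $P_K=\{t_K=0\}\subset P$. By proper base change,
$$H^*(H_K,H_K\setminus H_M)=H^*_{P_{K\cup M}}(P_K,\mathcal F|_{P_K}).$$
So $W$ depends additively on $\mathcal F$. For the constant sheaf on $\overline{O}_S$, it is a tensor product of a vector space in degree 0 and complexes of two kinds:

* the surjection $H^*(\mathbb P^1)\to H^*(\mathrm{pt})$ in degrees $0,1$, for $i\in I\setminus S$;
* the injection $H^*(\mathrm{pt})\to H^*(\mathbb P^1)$ in degrees $-1,0$, for $j\in J\setminus S$.

Each factor has cohomology only in degree 0. ∎

From now on $E=I\sqcup J$, and we write $W(I,J)=W_{I\sqcup J}(I,J)$.

### Step 3. The case $I=\emptyset$

**Lemma 6.2.** *Let $N\ge2$. The cohomology of $W(\emptyset,E)$ has dimension $b(D_E(\mathbb C))$ in degree $0$ and dimension $1$ in degree $1-N$. It vanishes in all other degrees. The real spectral sequence degenerates at $E_2$.*

*Proof.* By Poincaré duality, $W$ consists of the groups $H_*(H_K)$, $K\subsetneq E$, with push-forward maps.

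A translation identifies $Y$ with the corresponding variety for $c=0$. It identifies $H_K$ with the fibre of $t_K$ over $(-c/N,\dots,-c/N)$. By (Y3), moving this value to 0 does not change the diagram of homology groups indexed by $K\subsetneq E$. So we may compute this diagram with $c=0$.

Stratify $Y$ by the set $K'$ of vanishing coordinates. One stratum is the origin. The others have $|K'|\le N-2$, and by (Y4) they are line bundles over $D_{E\setminus K'}$. All strata have only even Borel–Moore homology.

For each such $K'$, lift a basis of the Borel–Moore homology of its stratum to $H_*(H_{K'})$. Then $H_*(H_K)$ has a basis consisting of the point class and the images of these lifts for $K'\supset K$. Accordingly, $W$ splits into complexes of two kinds.

* Each lift attached to $K'$ gives the augmented chain complex of the simplex on $K'$. This is acyclic unless $K'=\emptyset$.
* The point class gives the augmented chain complex of the boundary of the simplex on $E$. This has one homology class, in degree $p=1-N$.

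This proves the first assertion.

Return to $c>3N$ and take $k=\mathbb R$. The class in column $1-N$ has total degree 0. Since $Y(\mathbb R)$ is connected, column 0 contributes at most one dimension in total degree 0.

The space $Y(\mathbb R)\setminus H^E$ is disconnected: the open simplex $\{t_i>0,\ \sum t_i=c\}$ is a component, and it is not the whole space. So the class in column $1-N$ survives. No other class can support a differential. ∎

For $N=1$, the variety $Y$ is a point and degeneration is trivial.

### Step 4. The case $1\le|I|\le|J|$

*Positive columns.* Let $j\in J$. The terms with $j\notin M$ form the subcomplex $W_E(I,J\setminus j)$. The quotient is $W(I,J\setminus j)[1]$. By Lemma 6.1,
$$H^p(W(I,J))\cong H^{p+1}(W(I,J\setminus j))\qquad(p\ge1).$$
Iterating gives $H^p(W(I,J))\cong H^{p+|J|}(W(I,\emptyset))$. This is zero because $p+|J|>|I|$. So the $E_2$-page vanishes in positive columns.

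*Negative columns.* Let $i\in I$. The terms with $i\in K$ form the subcomplex $W(I\setminus i,J)[-1]$. The quotient is $W_E(I\setminus i,J)$. By Lemma 6.1, the inclusion is an isomorphism on $H^p$ for $p\le-1$. Iterating, the same holds for the inclusion
$$W(\emptyset,J)[-|I|]\longrightarrow W(I,J)$$
of the terms with $K=I$.

This inclusion comes from an inclusion of double complexes, so it induces a morphism of real spectral sequences. The source is the shifted spectral sequence of $H_I\cong Y_J$, which degenerates at $E_2$ by Step 3. Hence every class in a negative column of the target is a permanent cycle.

Classes in column 0 are also permanent cycles, because the positive columns vanish. So the real spectral sequence degenerates at $E_2$. This proves (4), and with it Theorem B. ∎

**The total Betti number.** The proof also computes $b(Z)$. Stratifying $D_E$ by the number $k$ of non-zero coordinates in $\mathbb P(\mathbb C^E)$ gives
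$$b(D_E(\mathbb C))=\sum_{k=2}^N(-1)^k\frac{N!}{k!}=d_N,$$
the number of derangements. Every $W(I,J)$ has Euler characteristic $d_N+(-1)^{N-1}$. For $|I|\le|J|$, its only cohomology outside degree 0 is one class in degree $|I|+1-|J|$, present when that degree is negative. Hence
$$b(Z(\mathbb R))=b(Z(\mathbb C))=2^N(d_N+1)-2\binom N{N/2},$$
where the last term is omitted for odd $N$. In dimensions $1,2,3,4$ this gives $4,\ 24,\ 148,\ 1440$. The first two are the values for an elliptic curve and a K3 surface, as they must be.
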